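\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Adjoint reductions via the Weyl group]{Adjoint reductions of tangent spheres via the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

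\subjclass[2020]{Primary 55R25, 57R25; Secondary 22E46, 55N15}
\keywords{adjoint bundle, Weyl group, vector fields on spheres, Radon--Hurwitz number}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group of dimension $d$ and rank $r$.
Mart\'inez-Sandoval proved that $r\le\rho(d+1)$ whenever $TS^d$ reduces through
the adjoint representation of $G$. We give a simpler proof. The $r-1$ vector
fields behind the inequality are written down by a formula, and their
independence comes from choosing a hyperplane that contains none of finitely
many eigenlines. No Stiefel manifolds, obstruction theory or homotopies are needed.

Like the original, the proof ends with Adams's bound for vector fields on spheres.
In a separate section we also give a short derivation of that bound from Bott
periodicity and the spin representations.
\end{abstract}

\maketitle

\section{Introduction}

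The question of which groups can serve as structure groups for the tangent bundle
of a sphere goes back to Steenrod \cite{Steenrod}. It includes the vector-field
problem solved by Adams \cite{Adams}, and wide classes of groups were treated by
Leonard \cite{Leonard} and by \v{C}adek and Crabb \cite{CC}.

This note concerns one such class. Let $G$ be a compact connected Lie group with
Lie algebra $\g$. For a principal $G$-bundle $P$ put
\[
  \ad(P)=P\times_{\Ad}\g .
\]
With $d=\dim G$, an \emph{adjoint reduction} of $TS^d$ is an isomorphism
$TS^d\cong\ad(P)$ for some $P$. The Radon--Hurwitz number of an odd multiple $m$
of $2^{4c+b}$, where $0\le b\le3$, is $\rho(m)=8c+2^b$. We give a new proof of the
following result of Mart\'inez-Sandoval \cite[Theorem~4.3]{MS}.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{If $G$ is a compact connected Lie group of dimension $d$ and rank $r$, and
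$TS^d$ has an adjoint reduction to $G$, then
\[
  r\le\rho(d+1).
\]}

As observed in \cite{MS}, this disposes of three residue classes modulo $4$.

\medskip
\noindent\textbf{Corollary~\ref{cor:mod4}.}
\emph{If $d>1$ and $TS^d$ has an adjoint reduction, then $d\equiv3\pmod 4$.}
\medskip

The case $d=133$, $G=E_7$ is the one left open by Bor, Hern\'andez-Lamoneda,
Jim\'enez-Desantiago and Montejano in their work on Banach's isometric subspace
problem \cite{BHJM}.

We keep the plan of \cite{MS}, which is to find $r-1$ independent sections of
$\ad(P)$ and apply Adams's bound. There the sections are obtained by factoring a
map to a Stiefel manifold through $G/T$, contracting it by a connectivity
argument, lifting the contraction to $\SO(d)$, and passing to clutching functions.
We replace these steps by the formula
\[
  s_a=\varphi_+\,[\sigma_+,a]+\varphi_-\,[\sigma_-,La].
\]
Here $\sigma_\pm$ trivialize $P$ away from the two poles, $\varphi_\pm$ is a
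partition of unity, $a$ lies in a Cartan subalgebra $\ft$, and $L$ is an
endomorphism of $\ft$. A nonzero $a$ for which $s_a$ has a zero must be an
eigenvector of $wL$ for some $w$ in the Weyl group. For a suitable $L$ such
vectors fill only finitely many lines, and some hyperplane contains none of them.
That is the whole construction.

Section~\ref{sec:eigen} chooses $L$ and the hyperplane, and
Section~\ref{sec:adjoint} brings in the Weyl group. Section~\ref{sec:bundles}
completes the proof of Theorem~\ref{thm:main} and discusses earlier work.
Section~\ref{sec:adams}, which a reader willing to quote Adams's bound may skip,
proves that bound. Sections~\ref{sec:133} and~\ref{sec:further} contain the
case of $E_7$ and a question.

\section{Avoiding eigenvectors}\label{sec:eigen}

\begin{lemma}\label{lem:eigen}
Let $V$ be a real vector space of finite dimension $r\ge1$, and let
$W\subset\mathrm{GL}(V)$ be finite. There are a linear map $L\colon V\to V$ and a
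hyperplane $A\subset V$ that contains no eigenvector of $wL$ for any $w\in W$.
\end{lemma}

\begin{proof}
For each $w$, the discriminant of the characteristic polynomial of $wL$ is a
polynomial in $L$. It is nonzero at $L=w^{-1}\operatorname{diag}(1,\dots,r)$.
Choose $L$ at which none of these finitely many polynomials vanishes. Every $wL$
then has simple eigenvalues, hence at most $r$ real eigenlines. Let $A$ be the
kernel of a nonzero linear form that vanishes on none of these finitely many lines.
\end{proof}

\section{Adjoint independence}\label{sec:adjoint}

Let $G$ be compact and connected of rank $r\ge1$, let $T$ be a maximal torus with
Lie algebra $\ft$, and let $W=N_G(T)/T$ be the Weyl group, a finite group acting
on $\ft$. We need the textbook fact that
\begin{equation}\label{eq:weyl}
  x,y\in\ft,\ \ \Ad_gx=y
  \quad\Longrightarrow\quad wx=y\ \text{ for some }w\in W .
\end{equation}
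(The tori $gTg^{-1}$ and $T$ are maximal in the stabilizer of $y$. If $h$ in that
stabilizer conjugates the first to the second, then $hg$ represents such a $w$.)

\begin{lemma}\label{lem:indep}
There are a subspace $A\subset\ft$ of dimension $r-1$ and a linear map
$L\colon\ft\to\ft$ such that $a$ and $\Ad_g(La)$ are linearly independent for
all nonzero $a\in A$ and all $g\in G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eigen} to $\ft$ and $W$. If $\Ad_g(La)=\lambda a$ with
$\lambda\in\R$ and $0\ne a\in A$, then \eqref{eq:weyl} gives $wLa=\lambda a$ for
some $w\in W$. This contradicts the choice of $A$.
\end{proof}

\section{Adjoint bundles and tangent spheres}\label{sec:bundles}

\begin{theorem}\label{thm:sections}
Let $P$ be a principal $G$-bundle over a compact Hausdorff space that is the union
of two open sets $U_\pm$ over which $P$ is trivial. Then $\ad(P)$ has $r-1$
pointwise independent sections.
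\end{theorem}

\begin{proof}
Take $A$ and $L$ from Lemma~\ref{lem:indep}, sections $\sigma_\pm$ of $P$ over
$U_\pm$, and a partition of unity $\varphi_\pm$ subordinate to $U_\pm$. The section
\[
  s_a=\varphi_+\,[\sigma_+,a]+\varphi_-\,[\sigma_-,La]
\]
of $\ad(P)$ depends linearly on $a\in A$, so it suffices to show that it has no
zero when $a\ne0$. At a point of $U_+\cap U_-$ write $\sigma_-=\sigma_+g$. Then
\[
  s_a=[\sigma_+,\ \varphi_+a+\varphi_-\Ad_g(La)]\ne0
\]
by Lemma~\ref{lem:indep}. At any other point $s_a$ equals $[\sigma_+,a]$ or
$[\sigma_-,La]$, and $La\ne0$ by the same lemma.
\end{proof}

\begin{theorem}[Adams \cite{Adams}]\label{thm:adams}
The sphere $S^d$ does not carry $\rho(d+1)$ pointwise independent tangent vector
fields.
\end{theorem}

\begin{theorem}\label{thm:main}
If $G$ is a compact connected Lie group of dimension $d$ and rank $r$, and $TS^d$
has an adjoint reduction to $G$, then $r\le\rho(d+1)$.
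\end{theorem}

\begin{proof}
We may assume $r\ge1$. Every principal bundle over $S^d$ is trivial on the
complement of each pole. By Theorem~\ref{thm:sections}, $S^d$ has $r-1$ independent
vector fields, so $r-1<\rho(d+1)$ by Theorem~\ref{thm:adams}.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.4]{MS}}]\label{cor:mod4}
If $d>1$ and $TS^d$ has an adjoint reduction, then $d\equiv3\pmod4$.
\end{corollary}

\begin{proof}
Otherwise $\rho(d+1)\le2$, with $\rho(d+1)=1$ for even $d$. Roots come in pairs,
so $r\equiv d\pmod2$, and Theorem~\ref{thm:main} leaves only $r=1$. But then
$d\in\{1,3\}$.
\end{proof}

\begin{remark}
Apply Theorem~\ref{thm:sections} to the bundle over the suspension $\Sigma G$
clutched by the identity of $G$. The conclusion says that
$\Ad\colon G\to\SO(d)$ is homotopic to a map into $\SO(d-r+1)$. So
\cite[Theorem~3.1]{MS} is recovered as a consequence.
\end{remark}

\subsection{Relation with earlier work}

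Theorem~\ref{thm:main}, the existence of $r-1$ sections over a sphere, and the
idea of seeking them in $\ft$ are all due to Mart\'inez-Sandoval \cite{MS}. His
argument refines a dimension count of \v{C}adek and Crabb
\cite[Proposition~3.1]{CC}, and it gives a criterion for general representations
that we do not reprove. Our contribution is to replace the topology of $G/T$ and
of the Stiefel manifold by the finiteness of $W$. Lemma~\ref{lem:eigen} is a form
of the familiar fact that a generic pencil of $r\times(r-1)$ matrices never drops
rank. A classical precedent for Theorem~\ref{thm:sections} is the passage from
plane fields to vector fields on a sphere in \cite[\S27]{Steenrod}.

The tools of the next section are also classical. The operation $\psi^3$ and the
arithmetic of $3^n-1$ come from \cite{Adams}; see \cite[\S3]{CC} for a later
version. Computing such operations with spin characters is due to Bott
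\cite{Bott}, and extracting a divisibility from a mapping cone follows Adams and
Atiyah \cite{AA}. Our arrangement avoids projective spaces and Thom complexes.
It may overlap with the $K$-theory of Stiefel manifolds of Gitler and Lam
\cite{GL}, with which we have not compared it in detail, and we claim no priority
for it.

\section{The vector-field bound}\label{sec:adams}

We prove Theorem~\ref{thm:adams} from the following standard facts, in which
$d=2n-1$. For (a) and (b) see \cite{Husemoller,LM,BtD}.

\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item \emph{Bott periodicity.} We have $\widetilde K(S^d)=0$ and
$\widetilde K(S^{2n})\cong\Z$. On the latter group $\psi^3=3^n$ and the Chern
character is injective. Let $KF$ denote $KO$ if $2n\equiv4$ and $KSp$ if
$2n\equiv0\pmod8$. Then $\widetilde{KF}(S^d)=0$, and $\widetilde{KF}(S^{2n})$ has
image $2\widetilde K(S^{2n})$ in complex $K$-theory.

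\item \emph{Spinors.} For $3\le k\le d$, each half-spin representation
$\Delta^\pm$ of $\Spin(2n)$ restricts to $\Spin(k)$ as a multiple of the spinor
module $E$ of dimension $2^{\lfloor k/2\rfloor}$ (for even $k$, the sum of the two
half-spin modules). It has a real structure if $k\equiv7$, and a quaternionic one
if $k\equiv3,5,6\pmod8$. Real and quaternionic representations of a compact group
are determined by their complex characters.

\item Clifford multiplication $\Delta^+\to\Delta^-$ by the points of $S^d$ defines
a generator of $K(D^{2n},S^d)$ \cite[Theorem~11.5]{ABS}.

\item The rational cohomology ring of a compact connected Lie group is generated
in odd degrees (Hopf; see \cite[\S3.C]{Hatcher}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:adams}]
For even $d$ this is the hairy ball theorem, and for $d=1,3,7$ we have
$\rho(d+1)>d$. For the remaining $d=2n-1$, suppose that there are $\rho=\rho(2n)$
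independent fields, and put
\[
  k=d-\rho\ge3,\qquad t=n-\lfloor k/2\rfloor=\lfloor\rho/2\rfloor+1 .
\]
Thus $\Delta^\pm$ both restrict to $2^{t-1}E$ on $\Spin(k)$.

\smallskip
\emph{A mapping cone.} The complement of the fields has a clutching map, which
lifts to $f\colon S^{d-1}\to\Spin(k)$. Let $X=\Sigma\Spin(k)$, with the principal
$\Spin(k)$-bundle clutched by the identity and its associated rank $k$ bundle
$\xi$. Put
\[
  Y=X\cup_{\Sigma f}D^{2n}.
\]
The pullback of $\xi\oplus\eps^\rho\oplus\eps$ to $S^d$ is
$TS^d\oplus\eps=S^d\times\R^{2n}$, the last summand being the normal line.
Gluing to $D^{2n}\times\R^{2n}$ by this identification gives a bundle $\eta$ on $Y$.
The spin structure extends from $X$ because $S^d$ is simply connected. The unit
section of the last summand extends over the disc as $x\mapsto x$. Clifford
multiplication by this section is invertible over $X$, so by (c)
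\[
  u=\Delta^+(\eta)-\Delta^-(\eta)
\]
is the image of a generator of $K(Y,X)\cong K(D^{2n},S^d)$. Hence $u$ generates the
kernel of $K(Y)\to K(X)$, we have $\psi^3u=3^nu$, and any class in $K(Y)$ multiplies
$u$ by its rank.

The class $u$ has infinite order. Indeed $d-1$ is even, so $f^*$ vanishes on
$H^{d-1}(\,\cdot\,;\Q)$ by (d). Therefore $H^{2n}(Y,X;\Q)\to H^{2n}(Y;\Q)$ is
injective, and $\operatorname{ch}u\ne0$.

\smallskip
\emph{A divisibility.} Write the weights of the vector representation of
$\Spin(2n)$ as $z_j^{\pm2}$. Then $\Delta=\Delta^+\oplus\Delta^-$ has character
$\prod_j(z_j+z_j^{-1})$, so
\[
  \psi^3\Delta=\Pi\cdot\Delta,\qquad \Pi=\prod_{j=1}^n(z_j^2-1+z_j^{-2}).
\]
Being symmetric in the $z_j^2+z_j^{-2}$, the character $\Pi$ is an integer
polynomial in the exterior powers of the vector representation. It is thus a
virtual real representation, of dimension $1$. The additive operator
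$\Theta(y)=\psi^3y-\Pi(\eta)\,y$ on $K(Y)$ satisfies
\[
  \Theta\bigl(\Delta(\eta)\bigr)=0,\qquad \Theta(u)=(3^n-1)u .
\]
Restricting characters to $\Spin(k)$ and dividing by $2^t$ also gives
\begin{equation}\label{eq:E}
  \psi^3E=\Pi\cdot E .
\end{equation}

Since $\widetilde K(S^d)=0$, the class of the bundle on $X$ associated to $E$
extends to some $e\in K(Y)$. The classes $\Theta(e)$ and
$\Delta^-(\eta)-2^{t-1}e$ vanish on $X$, so they equal $\ell u$ and $mu$ for some
integers $\ell,m$. Then
\[
  \Delta(\eta)=2\Delta^-(\eta)+u=2^te+(2m+1)u ,
\]
and applying $\Theta$ yields
\begin{equation}\label{eq:key}
  2^t\ell=-(2m+1)(3^n-1).
\end{equation}

\smallskip
\emph{Powers of two.} Let $2^v$ be the exact power of $2$ in $2n$. If $v=1$, then
$t=2$ and $3^n-1\equiv2\pmod4$, contradicting \eqref{eq:key}. If $v\ge2$, repeated
use of $3^{2i}-1=(3^i-1)(3^i+1)$ shows that the exact power of $2$ in $3^n-1$ is
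$2^{v+1}$. Also
\[
  \rho-2v=1,\,0,\,0,\,2\qquad\text{for }v\equiv0,\,1,\,2,\,3\pmod4 .
\]
For $v\equiv3$ we get $t=v+2$, again contradicting \eqref{eq:key}. In the other
cases $t=v+1$, so $\ell$ is odd for every choice of $e$. We finish by choosing $e$
with $\ell$ even.

Either $v=2$, so that $2n\equiv4$ and $k\equiv7\pmod8$, or $v\ge4$, so that
$2n\equiv0$ and $k\equiv6,5$ or $3\pmod8$. In both cases $E$ defines a class in
$KF(X)$ by (b), and it extends to $e\in KF(Y)$ by (a). The operator $\Theta$ is
defined on $KF(Y)$, compatibly with the map to $K(Y)$. This is because $\Pi$ is
real and each term of Newton's formula
\[
  \psi^3V=V^3-3V\Lambda^2V+3\Lambda^3V
\]
is real or quaternionic along with $V$. By \eqref{eq:E} and the last sentence
of (b), $\Theta(e)$ restricts to zero in $KF(X)$. It therefore comes from
$\widetilde{KF}(S^{2n})$, and by (a) its image in $K(Y)$ is an even multiple of $u$.
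So $\ell$ is even, a contradiction.
\end{proof}

\section{The case of \texorpdfstring{$E_7$}{E7}}\label{sec:133}

The group $E_7$ has rank $7$ and dimension $133$. By Theorem~\ref{thm:sections},
an adjoint reduction would give six independent vector fields on $S^{133}$,
whereas $\rho(134)=2$. Only the case $v=1$ of Section~\ref{sec:adams} is involved,
so complex $K$-theory suffices. This excludes the exceptional alternative in
\cite[Theorem~1.6]{BHJM}. The consequence for Banach's problem is drawn in
\cite[Section~5]{MS}.

\section{A further question}\label{sec:further}

The proof of Theorem~\ref{thm:sections} works for any subspace $A\subset\g$ and
linear map $L\colon A\to\g$ satisfying the conclusion of Lemma~\ref{lem:indep},
and it then gives $\dim A$ sections. Leaving $\ft$ can help. For $G=\SU(2)^r$, let
$A$ be the sum of the first $r-1$ factors of $\g$ and put
\[
  L(a_1,\dots,a_{r-1},0)=(0,a_1,\dots,a_{r-1}).
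\]
For $a\ne0$ the first nonzero entries of $a$ and $\Ad_g(La)$ are in different
places, so we obtain $3(r-1)$ sections.

\begin{problem}
For a given $G$, how large can $\dim A$ be in such a pair $(A,L)$?
\end{problem}

Every such pair gives a lower bound in the compression problem
\cite[Problem~6.2]{MS}, and the search for one is a question of linear algebra.

\end{document}
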